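\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\A}{\mathcal{A}}

\begin{document}

\begin{center}{\bf\Large Finite-to-one Simplicial Maps Between Arc Complexes}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study simplicial maps of arc complexes that are only assumed to be finite-to-one, and so may collapse edges. If the surface has Euler characteristic at most $-3$, every such self-map agrees with a homeomorphism, apart from an explicit ambiguity on arcs that cut off an annulus or a pair of pants. This fails in Euler characteristic $-1$ and $-2$. We also obtain rigidity for targets of larger dimension. If the source surface has genus $g\ge2$ and $b$ boundary components, and the target satisfies $g'+b'\le g+b$, then every finite-to-one simplicial map is induced by an embedding of surfaces. The bound is optimal for every $g'\ge g$, even for injective maps.
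\end{abstract}

\section{Introduction}

Let $R=R_{g,b}$ and $R'=R_{g',b'}$ be compact, connected, oriented surfaces of genera $g,g'$ with $b,b'\ge1$ boundary components. Arcs are properly embedded and essential, and their endpoints may slide along the boundary during an isotopy. The vertices of the \emph{arc complex} $\A(R)$ are the isotopy classes of arcs, and a set of vertices spans a simplex when it has disjoint representatives. A simplicial map may send adjacent vertices to the same vertex. It is \emph{finite-to-one} if every vertex has finitely many preimages.

An arc is a \emph{bridge} if it joins two different components of $\partial R$, and a \emph{loop} otherwise. If a separating arc $a$ cuts off an annulus, $\bar a$ denotes the bridge across that annulus. If it cuts off a pair of pants, $\bar a$ denotes the bridge in that pair of pants joining the two components of $\partial R$ which it contains.

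Our first result concerns self-maps.

\begin{theorem}\label{A}
Suppose that $\chi(R)\le-3$, and let $\lambda:\A(R)\to\A(R)$ be a finite-to-one simplicial map. There is a homeomorphism $H:R\to R$ such that, for every arc $a$, either $\lambda(a)=H(a)$, or $a$ cuts off an annulus or a pair of pants and $\lambda(a)=H(\bar a)$ for the corresponding bridge $\bar a$. The statement is false for each of the four surfaces with $\chi(R)\in\{-1,-2\}$.
\end{theorem}

Thus $\lambda$ agrees with $H$ on all nonseparating arcs, and on all arcs if $b=1$ or if $\lambda$ is injective. Both kinds of exception occur (Remark \ref{occur}).

Now let $h$ be a $\pi_1$-injective embedding of $R$ in the interior of $R'$. The \emph{trace} of an arc $z$ of $R'$ is the system of arcs $h^{-1}(z)$, where $z$ is in minimal position with $h(\partial R)$. Write $t_c$ for the Dehn twist about $c$. We say that $\lambda:\A(R)\to\A(R')$ is \emph{induced by $h$} if, for every nonseparating arc $a$:
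\begin{enumerate}
\item[(E1)] the trace of $\lambda(a)$ consists of some number $n(a)\ge0$ of parallel copies of $a$;
\item[(E2)] if a nonseparating curve $c$ crosses $a$ once, then $n(t_c^k(a))=1$ for all but finitely many $k\in\mathbb Z$.
\end{enumerate}
One cannot ask for $n(a)=1$ for every $a$ when $g'>g$, even if $\lambda$ is injective (Remark \ref{zero}).

\begin{theorem}\label{B}
Suppose that $g\ge2$ and $g'+b'\le g+b$. Every finite-to-one simplicial map $\lambda:\A(R)\to\A(R')$ is induced by an embedding $h:R\to R'$. Each component of $R'\setminus h(R)$ is planar and contains exactly one component of $\partial R'$. In particular, $g'\ge g$ and $g'+b'=g+b$.
\end{theorem}

\begin{theorem}\label{C}
Suppose that $g'\ge g\ge1$. There is an injective simplicial map $\A(R)\to\A(R')$ if and only if $g'+b'\ge g+b$. If $g'+b'>g+b$, there is one that is not induced by any embedding.
\end{theorem}

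The dimension of $\A(R)$ is $6g+3b-7$, whereas the targets in Theorem \ref{B} have dimension up to $6g+6b-10$. We do not know whether Theorem \ref{B} extends to surfaces of genus $0$ or $1$ with many boundary components, and we do not treat targets with $g'<g$ and $g'+b'>g+b$.

Results of this kind begin with Ivanov's theorem on automorphisms of the curve complex \cite{Iv}. Irmak and McCarthy showed in \cite{IM} that injective simplicial self-maps of $\A(R)$ come from homeomorphisms. Irmak did the same for nonorientable surfaces in \cite{Ir1}, and Disarlo treated isomorphisms for surfaces with marked points on the boundary in \cite{D}. Parlier--Weber \cite{PW} and Shinkle \cite{Shi} allowed two different surfaces, provided that $\dim\A(R')\le\dim\A(R)$; Shinkle needs only a locally injective map on a finite subcomplex. In these papers triangulations are sent to triangulations, which need not happen under our hypotheses. Aramayona--Koberda--Parlier classified injective maps of flip graphs with arbitrary target in \cite{AKP}, but our maps need not define maps of flip graphs.

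For curve complexes, Shackleton studied local embeddings in \cite{Sha}, and Hern\'andez Hern\'andez \cite{H} and Irmak \cite{Ir2} studied edge preserving maps. We use the theorem of \cite{Ir2} in genus $0$ and $1$.

In place of triangulations we use maximal collections of mutually disjoint infinite families of arcs. Bering--Conant--Gaster used the analogous complete multipartite graphs as an obstruction for curve graphs in \cite{BCG}. The language of tethers is that of Hatcher--Vogtmann \cite{HV}, and we prove connectivity statements from generating sets as in Putman \cite{P}. Recovering a map of surfaces from a chain of curves and relations among twists is a standard method; see for example \cite{AS}. The examples in Theorem \ref{C} use the familiar device, associated with Birman--Series \cite{BS}, of placing a new puncture away from the simple geodesics.

\section{Four Small Surfaces}

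This section proves the last sentence of Theorem \ref{A}; the general argument starts in the next one. We identify arcs and curves with their isotopy classes. A \emph{curve} is simple, closed, and neither null-homotopic nor peripheral. We say that $x$ \emph{misses} $y$ if $i(x,y)=0$, and \emph{crosses} $y$ otherwise. For an arc $a$, let $\Pi(a)$ be the pair of pants formed by a regular neighborhood of $a$ and of the boundary components it meets, together with any complementary collars of $\partial R$.

Suppose that $\chi(R)\le-2$. If $a$ cuts off an annulus, every arc that misses $a$ also misses the bridge $\bar a$ across that annulus. Sending every such $a$ to this bridge, and fixing the other arcs, therefore defines a simplicial map $\rho:\A(R)\to\A(R)$. It is at most three-to-one.

\begin{theorem}\label{small}
If $(g,b)\in\{(0,3),(1,1),(0,4),(1,2)\}$, there is a finite-to-one simplicial self-map of $\A(R)$ that agrees with no homeomorphism on the nonseparating arcs.
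\end{theorem}

\begin{proof}
Case (i): $(g,b)=(0,3)$. The complex is finite, so a constant map will do.

Case (ii): $(g,b)=(1,1)$. The complex is the Farey tessellation. Fold it along an edge.

Case (iii): $(g,b)=(0,4)$. View $R$ as the quotient of a flat torus by $\pm1$, with holes at the four cone points. There are two bridges of each rational slope, and they have complementary pairs of endpoints. Let $\iota$ exchange them. Bridges of different slopes $p/q$ and $p'/q'$, with $s$ boundary components in common, cross $(|pq'-p'q|-s)/2$ times. So $\iota$ preserves disjointness. Every loop cuts off an annulus, and hence $\iota\circ\rho$ is a finite-to-one simplicial map. It sends three bridges joining one boundary component to the other three to three bridges with no boundary component common to all. No homeomorphism does this.

Case (iv): $(g,b)=(1,2)$. The hyperelliptic involution $\iota$ exchanges the boundary components $\delta_1,\delta_2$. It fixes every curve, and therefore every bridge. Two disjoint nonseparating loops based on different components are exchanged by $\iota$. Every separating arc cuts off an annulus. Apply $\rho$, and then replace each loop based on $\delta_2$ by its image under $\iota$. The result is simplicial and finite-to-one, and is not injective on nonseparating arcs.
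\end{proof}

\begin{rem}\label{occur}
The map $\rho$ exhibits the first kind of exception in Theorem \ref{A}. If $\chi(R)\le-3$ and $a$ cuts off a pair of pants, then $\bar a$ misses $\rho(x)$ for every arc $x$ missing $a$. Changing the value of $\rho$ at $a$ to $\bar a$ exhibits the second kind.
\end{rem}

\section{Domains}

Two sets of arcs are \emph{orthogonal} if every member of one misses every member of the other. A finite-to-one simplicial map sends orthogonal infinite sets to orthogonal infinite sets. In this section we count how many such sets a surface can hold.

A \emph{domain} is a compact subsurface $W$ whose frontier is a properly embedded $1$-manifold and each of whose components meets the boundary of the ambient surface. The components of its intersection with that boundary are its \emph{feet}. A boundary circle of $W$ is \emph{marked} if it contains a foot. Let $\A(W)$ be the set of arcs of the ambient surface that have a representative in $W$. A \emph{tether} is a thin band joining a subsurface of the interior to the ambient boundary.

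A set $X$ of arcs \emph{fills} a domain $F(X)$. To obtain it, take a regular neighborhood of the geodesic representatives of a sufficiently large finite subset of $X$, and add the complementary discs that meet the ambient boundary in at most one interval. After doubling along the boundary, this is the usual subsurface filled by a set of curves. The following properties are therefore standard. The domain $F(X)$ carries every arc of $X$ and increases with $X$, up to isotopy. An arc or curve that misses $X$ can be isotoped off $F(X)$. Pairwise orthogonal sets fill domains that can be made pairwise disjoint.

\begin{prop}\label{count}
Let $W$ be a nonempty compact subsurface of the interior of $R'$ with no complementary disc. Mark $\beta$ components of $\partial W$, each of which borders a complementary component that meets $\partial R'$. Then
\[\beta-\chi(W)\le2(g'+b'-1).\]
If equality holds, every complementary component that meets $\partial R'$ is planar, contains exactly one component of $\partial R'$, and borders only marked circles.
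\end{prop}

\begin{proof}
Suppose that the complementary component $V$ has genus $g_V$, contains $b_V$ components of $\partial R'$, and borders $u_V$ unmarked circles. Additivity of the Euler characteristic gives
\[2(g'+b'-1)-(\beta-\chi(W))=\sum_V(2g_V-2+2b_V+u_V).\]
A term with $b_V=0$ equals $-\chi(V)\ge0$. A term with $b_V\ge1$ is nonnegative, and vanishes only if $(g_V,b_V,u_V)=(0,1,0)$.
\end{proof}

\begin{prop}\label{types}
If $X_1,\dots,X_r$ are pairwise orthogonal infinite sets of arcs of $R'$, then $r\le g'+b'-1$. If equality holds, each $F(X_i)$ has exactly one component that is not a disc. This component carries all but finitely many arcs of $X_i$. It is an annulus with both circles marked, a pair of pants with exactly one circle marked, or a one-holed torus.
\end{prop}

\begin{proof}
A connected domain of genus $\gamma$, with $\beta\ge1$ marked and $u$ unmarked circles, has $\beta-\chi=2\gamma+2(\beta-1)+u$. This number is $0$ only for a disc, and $1$ only for an annulus with one marked circle. Those domains carry finitely many arcs. It is $2$ exactly for the three listed types. Now push the disjoint union of the $F(X_i)$ into the interior and apply Proposition \ref{count}.
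\end{proof}

\begin{prop}\label{pack}
Let $Z\subset R$ be a connected domain of genus $\gamma$ with $\beta$ boundary circles, all marked. Suppose that $Z$ contains a nonseparating curve of $R$. Then $Z$ contains $\gamma+\beta-1$ disjoint domains, each carrying infinitely many arcs.
\end{prop}

\begin{proof}
It suffices to find $\gamma+\beta-1$ disjoint curves of $R$ in $Z$ such that each complementary piece of $Z$ contains a component of $\partial Z$. Indeed, we can then join both sides of every curve to feet by disjoint tethers.

If $\gamma>0$, take $\beta$ nonseparating curves that cut $Z$ into a cycle of pieces, each containing one component of $\partial Z$. Add $\gamma-1$ curves that cut the remaining handles. If $\gamma=0$, at least two components of $\partial Z$ are nonzero in the mod $2$ homology of the capped surface $R$. Order the components of $\partial Z$ with these two first and last. Take nested circles enclosing the first $j$ components, for $1\le j<\beta$. Each has a nonseparating curve on both sides, so it is neither null-homotopic nor peripheral in $R$.
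\end{proof}

Taking $Z=R$ gives the following.

\begin{prop}\label{rank}
If $g\ge1$ and there is a finite-to-one simplicial map $\A(R)\to\A(R')$, then $g+b\le g'+b'$.\qed
\end{prop}

Suppose now that $g\ge1$, that $g'+b'=g+b$, and that $\lambda:\A(R)\to\A(R')$ is simplicial and finite-to-one. A domain $Y\subset R$ is \emph{thin} if it is one of $g+b-1$ disjoint domains that each carry infinitely many arcs. For thin $Y$, let $M(Y)$ be the component of $F(\lambda(\A(Y)))$ described in Proposition \ref{types}. The operation $M$ preserves inclusion and disjointness, up to isotopy. If an arc $x$ is disjoint from $Y$, then $\lambda(x)$ can be isotoped off $M(Y)$.

\section{Tethered Tori and Annuli}

In this section $\lambda$ satisfies the hypotheses of Theorem \ref{B}, so $g'+b'=g+b$ by Proposition \ref{rank}. Fix a component $\delta$ of $\partial R$; all tethers will end on $\delta$. We shall construct a map on nonseparating curves.

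A collection of curves is \emph{nonseparating} if its union has connected complement. A \emph{chain} is a sequence of curves in which consecutive members cross once and all other pairs are disjoint.

\begin{prop}\label{thin}
The following domains are thin:
\begin{enumerate}
\item[(i)] a one-holed torus with one tether, and a nonseparating annulus with one tether on each side;
\item[(ii)] a domain with connected complement obtained from one in (i) by adding one tether.
\end{enumerate}
\end{prop}

\begin{proof}
In (i) the complement has genus $g-1\ge1$ and $b$ boundary circles. In (ii) it has genus $g-2$ and $b+1$ boundary circles, two of which are nonseparating in $R$. All these circles are marked. Proposition \ref{pack} supplies $g+b-2$ further domains.
\end{proof}

\begin{prop}\label{tether}
Let $Z$ be a connected surface of positive genus, $\kappa$ a component of $\partial Z$, and $J$ an interval in another component. Any two arcs from $J$ to $\kappa$ are connected by a finite sequence of such arcs in which consecutive members can be made disjoint, with connected complement.
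\end{prop}

\begin{proof}
Shrink $\kappa$ to a marked point. The group of mapping classes that push this point acts transitively on the arcs in question. Given one such arc $\tau$, the group is generated by pushes along nonseparating simple loops that meet $\tau$ only at the marked point. Such a push changes $\tau$ by a twist about a nonseparating curve that crosses $\tau$ once. The new arc can be made disjoint from $\tau$, and the two do not separate. Induction on word length finishes the proof.
\end{proof}

\begin{prop}\label{tori}
Let $Y$ be a one-holed torus $T$ with one or two tethers, as in Proposition \ref{thin}. Then $M(Y)$ is a one-holed torus. Its isotopy class $\Phi(T)$, after it is pushed into the interior of $R'$, does not depend on the tethers. Disjoint tori have disjoint images under $\Phi$.
\end{prop}

\begin{proof}
Every nonseparating arc of $Y$ misses infinitely many arcs of $Y$. Hence infinitely many arcs of $M(Y)$ miss infinitely many arcs of $M(Y)$. In the first two types of Proposition \ref{types}, all but finitely many arcs cut the domain into discs and annuli with one marked circle, so they miss only finitely many of its arcs. Thus $M(Y)$ is a one-holed torus.

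Nested one-holed tori are isotopic. So two tethers that together form a domain of type (ii) give the same torus, and Proposition \ref{tether} gives independence of the tether. Finally, disjoint tori have disjoint tethers.
\end{proof}

If $i(c,d)=1$, we write $\Phi(c,d)$ for the image of a regular neighborhood of $c\cup d$.

\begin{prop}\label{annuli}
Let $N$ be an annulus with core $c$ and with two or three tethers, as in Proposition \ref{thin}. Then $M(N)$ is an annulus. Its core $\varphi(c)$ does not depend on the tethers.
\end{prop}

\begin{proof}
Suppose first that $N$ has three tethers. One side of the annulus has a single tether, whose foot is adjacent along $\delta$ to each of the other two feet. Attaching a narrow strip along either of these two gaps in $\delta$ turns $N$ into a one-holed torus of type (ii). Call these domains $Y$ and $Y'$. Through the two strips run disjoint curves $d\subset Y$ and $d'\subset Y'$, each crossing $c$ once. The surface $Y\cup Y'$ is a neighborhood of $d\cup c\cup d'$, so $(d,c,d')$ is a nonseparating chain. By the classification of surfaces, every nonseparating chain of three curves arises in this way.

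The domain $M(N)$ lies in both $M(Y)$ and $M(Y')$, and no boundary circle of $M(N)$ is null-homotopic. If it is an annulus, an arc of $M(N)$ crosses its core once, so the core is nonseparating in both tori. If it is a pair of pants or a one-holed torus, its marked circle is parallel to the boundary of each torus, so $\Phi(c,d)=\Phi(c,d')$. In every case $\Phi(c,d)$ and $\Phi(c,d')$ have a nonseparating curve in common.

We claim that $\Phi(c,d)\ne\Phi(c,d')$. Since $g\ge2$, there is a chain $(e,d,c,d',e')$ in which every three consecutive curves form a nonseparating chain. By the preceding paragraph, $\Phi(c,d)$ shares a nonseparating curve with $\Phi(e,d)$, and $\Phi(c,d')$ shares one with $\Phi(d',e')$. These two curves lie in disjoint tori, so they are disjoint and distinct. A one-holed torus cannot contain both. This proves the claim, and so $M(N)$ is an annulus.

An annulus of type (i) lies in one of type (ii). Its image under $M$ is therefore an annulus with the same core. Now cut $R$ along $c$ and one tether. Proposition \ref{tether} shows that the core does not depend on the other tether. Moreover, two disjoint choices of the first tether with connected complement admit a common second tether. A second application of Proposition \ref{tether} shows that the core does not depend on the first tether either.
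\end{proof}

\begin{prop}\label{phi}
The map $\varphi$ has the following properties.
\begin{enumerate}
\item[(i)] If $c,d$ form a disjoint nonseparating pair, then $\varphi(c),\varphi(d)$ are disjoint and distinct.
\item[(ii)] If $i(c,d)=1$, then $i(\varphi(c),\varphi(d))=1$, and $\varphi(t_cd)=t_{\varphi(c)}^{\epsilon(c,d)}\varphi(d)$ for a sign $\epsilon(c,d)=\pm1$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) There are disjoint tethered annuli about $c$ and $d$. Their images under $M$ are disjoint, and an arc in the first crosses $\varphi(c)$ and misses $\varphi(d)$.

(ii) Let $Y$ be a neighborhood $T$ of $c\cup d$ with one tether. Every nonseparating curve of $T$ is the core of a tethered annulus in $Y$, so its image is a nonseparating curve of $M(Y)$.

Choose disjoint arcs $x,y$ in $Y$ such that $x$ crosses $c$ once and misses $d$, while $y$ crosses $d$ once and misses $c$. Then $y$ is disjoint from the tethered annulus about $c\cup x$, so $\lambda(y)$ misses $\varphi(c)$. Likewise $\lambda(x)$ misses $\varphi(d)$. Only finitely many arcs of $M(Y)$ separate it. After applying a high power of $t_{\partial T}$ to $x$ and $y$, we may therefore assume that $\lambda(x),\lambda(y)$ are nonseparating arcs of $M(Y)$. They miss each other, so the curves parallel to them cross at most once. Thus $\varphi(c)$ and $\varphi(d)$ are equal or cross once.

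Take a nonseparating chain $(c,d,e)$. By (i), $\varphi(e)$ is disjoint and distinct from $\varphi(c)$, while it equals or crosses $\varphi(d)$. Hence $\varphi(c)\ne\varphi(d)$. Finally, $\varphi(t_cd)$ is a curve of $M(Y)$ that crosses both $\varphi(c)$ and $\varphi(d)$ once. The only such curves are $t_{\varphi(c)}^{\pm1}\varphi(d)$.
\end{proof}

\section{Embeddings}

We keep the hypotheses of Section 4 until Theorem \ref{B} is proved. The embeddings in Propositions \ref{pants} and \ref{embed} have image in the interior of $R'$, but need not be $\pi_1$-injective.

We use a standard model of $R$. Take a chain $c_1,\dots,c_{2g}$, and disjoint curves $x_2,\dots,x_b$ that cross $c_{2g}$ once and miss the other $c_i$. Let $\Sigma_j$ be a regular neighborhood of the chain together with $x_2,\dots,x_j$. It has genus $g$ and $j$ boundary components, and we identify $R$ with $\Sigma_b$. For $j\ge2$, the curve $x_j$ meets $\Sigma_{j-1}$ in one nonseparating loop. Let $c_0,c_0'$ be the boundary curves of a neighborhood of $c_1\cup c_2\cup c_3$, and put
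\[\mathcal G_j=\{c_0,c_1,\dots,c_{2g},x_2,\dots,x_j\}.\]

The twists about $\mathcal G_j$ generate the pure mapping class group of $\Sigma_j$, modulo boundary twists. For $j=1$ this is Humphries' theorem. For larger $j$ it follows from the Birman exact sequence: the product of $t_{x_j}$ with the inverse twist about a suitable nonseparating curve of $\Sigma_{j-1}$ pushes a new hole along a nonseparating simple loop, and such loops generate the fundamental group. See \cite[Chapter 4]{FM}. We also use the identity $t_cd=t_d^{-1}c$ for curves with $i(c,d)=1$.

\begin{prop}\label{words}
For one of the two orientations of $R'$, the following hold.
\begin{enumerate}
\item[(i)] If $c,d$ are nonseparating and $i(c,d)\le1$, then $i(\varphi(c),\varphi(d))=i(c,d)$ and $\varphi(t_c^{\pm1}d)=t_{\varphi(c)}^{\pm1}\varphi(d)$.
\item[(ii)] Let $\mathcal G$ be a set of nonseparating curves that pairwise cross at most once. Let $w$ be a word in their twists, and let $w'$ be obtained by replacing each $t_c$ by $t_{\varphi(c)}$. Then $\varphi(w(d))=w'(\varphi(d))$ for all $d\in\mathcal G$.
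\end{enumerate}
\end{prop}

\begin{proof}
We first show that $\epsilon$ is constant. Let $y,z$ be a disjoint nonseparating pair, each crossing $c$ once. The images of $t_cy$ and $t_cz$ are disjoint, whereas $t_{\varphi(c)}^{\pm1}\varphi(y)$ and $t_{\varphi(c)}^{\mp1}\varphi(z)$ have algebraic intersection number $\pm2$. Hence $\epsilon(c,y)=\epsilon(c,z)$. The same argument with $t_c^{-1}y=t_yc$ and $t_c^{-1}z=t_zc$ gives $\epsilon(y,c)=\epsilon(z,c)$.

Let $(c,y,x)$ be a nonseparating chain, and choose $z$ crossing $c$ once and missing $y$ and $x$. Each curve in the sequence
\[y,\qquad z,\qquad t_xy=t_y^{-1}x,\qquad t_cy=t_y^{-1}c\]
crosses $c$ once, and consecutive curves form disjoint nonseparating pairs. So $\epsilon(c,\cdot)$ and $\epsilon(\cdot,c)$ are constant along the sequence. It follows that $\epsilon(c_1,c_2)$ is unchanged if we apply $t_{c_1}$, $t_{c_2}$ or $t_{c_3}$ to the pair. The other generators fix the pair. The same holds for every translate of $\mathcal G_b$, and the pure mapping class group is transitive on ordered pairs of curves that cross once. Thus $\epsilon$ is constant. Orient $R'$ so that $\epsilon=1$. This proves (i) when $i(c,d)=1$.

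If $i(c,d)=0$, choose $y$ crossing both curves once, and put $z=t_dy$. Then $d=t_yz$, and $c,y,z$ pairwise cross once. Therefore
\[\varphi(d)=\varphi(t_cd)=\varphi\big(t_{t_cy}(t_cz)\big)=t_{\varphi(t_cy)}\varphi(t_cz)=t_{\varphi(c)}t_{\varphi(y)}\varphi(z)=t_{\varphi(c)}\varphi(d).\]
So $\varphi(c)$ misses $\varphi(d)$, which completes (i). Statement (ii) follows by induction on the length of $w$, since $wt_c^{\pm1}(d)=t_{w(c)}^{\pm1}(w(d))$.
\end{proof}

\begin{prop}\label{pants}
Let $h:\Sigma\to R'$ be an embedding of a surface of genus at least $2$, and let $a$ be a nonseparating loop of $\Sigma$. Let $z$ be an arc or curve of $R'$ that misses $h(c)$ whenever $c$ is nonseparating in $\Sigma\setminus a$. Then $z$ can be isotoped to meet $h(\Sigma)$ in $n$ parallel copies of $h(a)$, where $n=i(z,h(y))$ for any curve $y$ that crosses $a$ once.
\end{prop}

\begin{proof}
Let $\kappa$ be the component of $\partial\Sigma$ containing the ends of $a$, and let $K=\Sigma\setminus\Pi(a)$. This connected surface has positive genus, so it is filled by its nonseparating curves. We can therefore isotope $z$ off $h(K)$.

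If $z$ is parallel to a frontier curve of $h(\Pi(a))$, push part of it across $h(\kappa)$; then $n=1$. Otherwise minimize its intersection with $h(\kappa)$. What remains in $h(\Pi(a))$ is a set of essential arcs with ends on $h(\kappa)$, and these are copies of $h(a)$. There are none if $h(\kappa)$ bounds a disc. The formula for $n$ follows from the bigon criterion.
\end{proof}

\begin{prop}\label{embed}
There is an embedding $h:R\to R'$ with $h(c)=\varphi(c)$ for every nonseparating curve $c$.
\end{prop}

\begin{proof}
By Proposition \ref{words}(ii), an orientation preserving embedding of $\Sigma_j$ that agrees with $\varphi$ on $\mathcal G_j$ agrees with it on every nonseparating curve of $\Sigma_j$. We construct such embeddings by induction on $j$.

The curves $\varphi(c_1),\dots,\varphi(c_{2g})$ form a chain. So there is an orientation preserving embedding $h$ of $\Sigma_1$ with $h(c_i)=\varphi(c_i)$ for $1\le i\le2g$. Apply Proposition \ref{words}(ii) to both sides of the chain relation $(t_{c_1}t_{c_2}t_{c_3})^4=t_{c_0}t_{c_0'}$. We get
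\[t_{h(c_0)}t_{h(c_0')}\varphi(c_4)=t_{\varphi(c_0)}t_{\varphi(c_0')}\varphi(c_4).\]
The four twisting curves miss one another, and each crosses $\varphi(c_4)$. A nontrivial multitwist about such curves cannot fix $\varphi(c_4)$. Hence $\varphi(c_0)\in\{h(c_0),h(c_0')\}$. The hyperelliptic involution of $\Sigma_1$ preserves each curve of the chain and exchanges $c_0$ with $c_0'$. After precomposing with it if necessary, $h(c_0)=\varphi(c_0)$.

Suppose that $h$ is defined on $\Sigma_{j-1}$, and let $a=x_j\cap\Sigma_{j-1}$. By Proposition \ref{words}(i), we may apply Proposition \ref{pants} to $z=\varphi(x_j)$ and $y=c_{2g}$. Thus $\varphi(x_j)$ has a representative that meets $h(\Sigma_{j-1})$ exactly in $h(a)$. Extend $h$ over the band $\Sigma_j\setminus\Sigma_{j-1}$ along the rest of this representative.
\end{proof}

So far everything depends on $\delta$, and we now write $\varphi_\delta$ and $h_\delta$. We record two consequences of the construction. Let $a$ be a nonseparating arc.
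\begin{enumerate}
\item[(a)] If $c$ is nonseparating in $R\setminus a$, then $\lambda(a)$ misses $\varphi_\delta(c)$ for every $\delta$. Indeed, $c$ can be tethered to $\delta$ in the complement of $a$.
\item[(b)] If $a$ is a loop based on $\delta$ and $c$ crosses it once, then $\lambda(t_c^ka)$ crosses $\varphi_\delta(c)$ exactly once for all but finitely many $k$. Indeed, all but finitely many arcs of an annular domain cross its core once.
\end{enumerate}

\begin{prop}\label{same}
The maps $\varphi_\delta$ are all equal. If $h$ is an embedding as in Proposition \ref{embed}, each component of $R'\setminus h(R)$ is planar and contains exactly one component of $\partial R'$.
\end{prop}

\begin{proof}
Let $W_\delta$ be the union of $h_\delta(R)$ with its complementary discs. Let $\delta'$ be another boundary component. If $c,x$ form a disjoint nonseparating pair, they can be tethered disjointly to $\delta'$ and $\delta$ respectively. So $\varphi_{\delta'}(c)$ misses $h_\delta(x)$. These curves $x$ fill $R\setminus c$. Hence $\varphi_{\delta'}(c)$ either equals $h_\delta(c)$ or can be isotoped off $W_\delta$.

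Curves that cross once satisfy the same alternative, because their images cross. Any two nonseparating curves are connected by a sequence of such pairs. Thus either $\varphi_{\delta'}=\varphi_\delta$, or $W_{\delta'}$ can be made disjoint from $W_\delta$. Choose embeddings $h_1,\dots,h_m$ for the distinct maps $\varphi_\delta$, so that the corresponding surfaces $W_1,\dots,W_m$ are disjoint. Let $W$ be their union.

Suppose that $h_i$ realizes $\varphi_\delta$. By (b), there is a nonseparating loop $a$ based on $\delta$ such that $\lambda(a)$ crosses a curve of $W_i$. By (a), we can isotope $\lambda(a)$ off every $h_j(R\setminus\Pi(a))$. Then it enters and leaves $W_j$ only through the circle $h_j(\delta)$. Consequently $h_i(\delta)$ is a boundary circle of $W_i$, and all parts of $\lambda(a)$ outside $W$ lie in a single complementary component. That component borders $h_i(\delta)$ and meets $\partial R'$. Mark $h_i(\delta)$.

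Doing this for every $\delta$ marks $b$ circles. Each $W_i$ has genus $g$, so Proposition \ref{count} gives
\[m(2g-2)+2b\le b-\chi(W)\le(2g-2)+2b.\]
Since $g\ge2$, we have $m=1$ and equality holds. Every component of $h_1(\partial R)$ is marked, so every complementary component meets $\partial R'$. The equality statement of Proposition \ref{count} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $h$ be as in Proposition \ref{same}. It is $\pi_1$-injective, since it has no complementary disc. For nonseparating loops, (E1) and (E2) follow from (a), (b) and Proposition \ref{pants}.

Let $a$ be a bridge from $\delta_1$ to $\delta_2$. By (a), the trace of $\lambda(a)$ lies in $\Pi(a)$. Besides $a$, the arcs of $\Pi(a)$ are the two loops that cut off an annulus around $\delta_1$ or $\delta_2$. By (E2) for loops, there is a nonseparating loop $y$ based on $\delta_i$ that misses $a$ and has $n(y)=1$. It crosses the loop around $\delta_i$. Since $\lambda(a)$ and $\lambda(y)$ have disjoint traces, (E1) holds for $a$.

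Let $c$ be a nonseparating curve that crosses $a$ once, and put $a_k=t_c^ka$. The complement of $a\cup c$ is connected and has positive genus. In it choose disjoint loops $y_\delta$, one based on each component $\delta$ of $\partial R$, that all cross some nonseparating curve once. After twisting about that curve, we may assume $n(y_\delta)=1$ for all $\delta$. Each $\lambda(y_\delta)$ then has a subarc outside $h(R)$ joining $h(\delta)$ to $\partial R'$. By Proposition \ref{same}, these $b$ disjoint subarcs cut each component of $R'\setminus h(R)$ into a disc. Each $h(\delta)$ gives one side of one disc, and every $\lambda(a_k)$ misses the cutting arcs. The discs carry finitely many arcs of $R'$, so $n(a_k)\ge1$ for large $|k|$.

Let $k\to+\infty$; the other direction is identical. Each copy of $h(a_k)$ in $\lambda(a_k)$ continues from $h(\delta_1)$ across a disc to another side of that disc. The arcs $a_k$ and $a_{k+1}$ are disjoint, and the end of $a_{k+1}$ on $\delta_1$ always lies on the same side of the end of $a_k$. So the sides reached move monotonically with $k$. For large $k$, all copies therefore reach the same side. This side is not $h(\delta_2)$, for otherwise all $2n(a_k)$ ends would be joined in pairs and $\lambda(a_k)$ would be closed. Hence it lies on $\partial R'$. The same holds at $\delta_2$. As $\lambda(a_k)$ has only two endpoints, $n(a_k)=1$.
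\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Necessity is Proposition \ref{rank}. Suppose that $g'\ge g$ and $g'+b'\ge g+b$, and put $s=\min(b,b')$. Attach collars to $s-1$ components of $\partial R$. To the remaining components attach one connected surface of genus $g'-g-(b-s)\ge0$ with $b'-s+1$ further boundary circles. This gives an embedding $j:R\to R'$ all of whose complementary components meet $\partial R'$.

Tether each component of $j(\partial R)$ to $\partial R'$, using disjoint bands outside $j(R)$. Fix a hyperbolic metric on $R$ with geodesic boundary, and represent arcs by orthogeodesics. On each boundary component choose a point that is not an endpoint of any of them, and squeeze its complement into the end of the tether. Now extend every arc along the tethers. Disjoint arcs remain disjoint, so this defines a simplicial map $\nu:\A(R)\to\A(R')$. The trace of $\nu(a)$ is $a$, so $\nu$ is injective.

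Suppose now that $g'+b'>g+b$. In a one-holed torus $T\subset R$ take nonseparating geodesics $d_1,d_2$ that cross twice. One of their complementary regions is a square. Choose a point $p$ in it that avoids all geodesic arcs, all closed geodesics, and all leaves of the limits of sequences $t_c^ka$. These form a countable set of geodesics. Let $R_1=R_{g,b+1}$ be obtained by making a hole at $p$. Regarding a geodesic $x$ of $R$ as an arc or curve $x^*$ of $R_1$ defines an injective simplicial map $\A(R)\to\A(R_1)$. Compose it with the map $\nu$ of an embedding $j:R_1\to R'$ as above, and call the result $\lambda$.

Assume that $\lambda$ is induced by an embedding $h$. Let $c$ be a nonseparating curve, and let $a$ be an arc that crosses it once. For large $k$, the arcs $\lambda(t_c^ka)$ lie in a fixed tethered annulus with core $j(c^*)$. Their intersection numbers with any curve that misses $j(c^*)$ are therefore bounded. By (E2), their intersection numbers with any curve that crosses $h(c)$ are unbounded. Hence $h(c)=j(c^*)$. In particular, $j(d_1^*)$ and $j(d_2^*)$ lie in the one-holed torus $h(T)$. By the choice of $p$, however, they fill a $\pi_1$-injective two-holed torus. This is a contradiction.
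\end{proof}

\begin{rem}\label{zero}
The construction of $\nu$ shows that every embedding of the kind in Theorem \ref{B} induces an injective simplicial map. If $g'>g$, some circle $j(\delta)$ is not peripheral. The loop that runs along its tether, around $j(\delta)$ and back has empty trace and misses every $\nu(a)$. We may change one value of $\nu$ to this loop. The result is an injective simplicial map with $n(a)=0$ for one arc $a$.
\end{rem}

\section{Self-maps}

In this section $\chi(R)\le-3$ and $\lambda:\A(R)\to\A(R)$ is simplicial and finite-to-one. In genus $0$ and $1$ we construct a self-map of the curve graph that is \emph{edge preserving}: it sends distinct disjoint curves to distinct disjoint curves. We then apply the following result.

\begin{theorem}[Irmak \cite{Ir2}]\label{irmak}
If $g=0$ and $b\ge5$, or if $g=1$ and $b\ge3$, every edge preserving self-map of the curve graph of $R$ is induced by a homeomorphism.
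\end{theorem}

\begin{prop}\label{gamma}
For every infinite set $X$ of arcs there is a curve $\gamma(X)$ that crosses some arc of $X$, and that misses every arc or curve missing $X$. Pairwise orthogonal sets give pairwise disjoint and distinct curves.
\end{prop}

\begin{proof}
Replace the boundary by cusps. Some sequence of distinct geodesic arcs of $X$ converges to a lamination with a compact minimal sublamination $\mu$. If $\mu$ is closed, take $\gamma(X)=\mu$. Arcs late in the sequence cross it, by the collar lemma. Otherwise take any nonperipheral curve in the subsurface filled by $\mu$. It crosses $\mu$, and hence the late arcs. In both cases an arc or curve that misses $X$ does not cross $\mu$, and so misses $\gamma(X)$.

If $X'$ is orthogonal to $X$, then $\gamma(X)$ misses $X'$. So it misses $\gamma(X')$ and differs from it.
\end{proof}

Let $D$ be a planar side of a separating curve, containing $k\ge2$ components of $\partial R$. We call $k$ the \emph{size} of $D$. Let $X(D)$ be the set of bridges in $D$. Take nested curves enclosing $2,\dots,k-1$ of these components, and tether each curve to the adjacent components. This gives $k-2$ pairwise orthogonal infinite subsets of $X(D)$. Applying $\lambda$ and Proposition \ref{gamma}, we get $k-2$ disjoint curves, which we call the \emph{inner curves} of $D$.

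Let $S(D)$ be the subsurface filled by the pairs of pants $\Pi(\lambda(u))$, $u\in X(D)$. Explicitly, add to $F(\lambda(X(D)))$ collars of the boundary components it meets, and then all complementary discs and collars. The frontier of $S(D)$ consists of curves that miss $\lambda(X(D))$. They are therefore disjoint and distinct from the inner curves. Any curve that misses $\lambda(X(D))$ can be isotoped off $S(D)$.

\begin{prop}\label{genus0}
If $g=0$, there is an edge preserving map $\varphi$ of the curve graph that sends the frontier of $\Pi(u)$ to the frontier of $\Pi(\lambda(u))$, for every bridge $u$.
\end{prop}

\begin{proof}
Let $d$ be a curve, with sides $D,D'$ of sizes $k,b-k$. Let $u\in X(D)$ and $v\in X(D')$. There is a pants decomposition consisting of $b-3$ nested curves, running from the frontier of $\Pi(u)$ to that of $\Pi(v)$. Tethering these curves gives $b-3$ pairwise orthogonal infinite sets that miss $u$ and $v$. By Proposition \ref{gamma}, $\lambda(u)$ and $\lambda(v)$ miss a common pants decomposition. So $\Pi(\lambda(u))$ and $\Pi(\lambda(v))$ are equal or disjoint.

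It follows that $S(D)$ and $S(D')$ are disjoint, except that they may share components that are pairs of pants. Their frontiers are nonempty, miss each other, and miss $\lambda(X(D)\cup X(D'))$. The inner curves of $D$ and $D'$ are $b-4$ further disjoint curves. A pants decomposition has $b-3$ curves, so both frontiers consist of one and the same curve. Call it $\varphi(d)$.

If $k=2$, then $S(D)$ is a pair of pants $\Pi(\lambda(u))$, and so is a side of $\varphi(d)$ of size $2$. If $k$ and $b-k$ are both at least $3$, each of $S(D)$ and $S(D')$ has a component that is not a pair of pants. They are then the two sides of $\varphi(d)$. They contain the respective inner curves, so their sizes are $k$ and $b-k$.

Let $d_1,d_2$ be distinct disjoint curves, with disjoint sides $D_1,D_2$ of sizes $k_1,k_2$. Then $k_1+k_2<b$. The curve $\varphi(d_1)$ misses $\lambda(X(D_2))$, and hence misses $\varphi(d_2)$. It remains to see that the two are distinct.

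Case (i): $b\ge6$. Some curve has sides $D\supset D_1$ and $D'\supset D_2$, both of size at least $3$. So $S(D_1)$ and $S(D_2)$ are disjoint and have sizes $k_1$ and $k_2$. Since $k_1+k_2<b$, their frontiers differ.

Case (ii): $b=5$. Every curve is the frontier of $\Pi(u)$ for a unique bridge $u$, and a pair of pants carries at most three arcs here. Hence $\varphi$ is finite-to-one. Suppose that $\varphi(d_1)=\varphi(d_2)=e$, and take a pentagon $d_1,d_2,x,y,z$ in the curve graph. Twisting it about $d_1$, we can arrange that $\varphi(x)\ne e$. Twisting about $d_2$ fixes $x$, and lets us arrange that $\varphi(y),\varphi(z)\notin\{e,\varphi(x)\}$. The image of the pentagon is then an embedded cycle of length $3$ or $4$. The curve graph of the five-holed sphere has no such cycle.
\end{proof}

\begin{prop}\label{genus1}
The conclusion of Proposition \ref{genus0} also holds if $g=1$.
\end{prop}

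\begin{proof}
Here $b\ge3$. A \emph{ring} is a cyclic sequence of nonseparating curves $c_1,\dots,c_b$ such that $c_i$ and $c_{i+1}$ cobound a pair of pants with a component $\delta_i$ of $\partial R$. Tethering $c_i$ to $\delta_{i-1}$ and $\delta_i$ gives disjoint annuli $N_1,\dots,N_b$, which are thin. Every nonseparating annulus whose two sides are tethered to different boundary components arises in this way; we call it a \emph{bridge annulus}. The \emph{slope} of a nonseparating curve or loop is its homology class, up to sign, in the capped torus.

\emph{Step 1: rings.} The union of the $M(N_i)$ gives equality in Proposition \ref{count}. So $b$ complementary components meet $\partial R$, and they are planar and border only marked circles. No marked circle is peripheral: in the first two types of Proposition \ref{types} this would leave finitely many arcs, and in the third it would force $b=1$. Hence each of these components borders at least two marked circles. There are at most $2b$ marked circles in all. It follows that every $M(N_i)$ is an annulus, and that their cores $\psi(N_i)$ form a ring in some order.

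\emph{Step 2: $\psi(N)$ depends only on the core of $N$.} Choose bridges $y_i$ in $N_i$. The mapping classes of $R\setminus c_1$ that preserve each side of $c_1$ act transitively on the bridge annuli with core $c_1$. Modulo boundary twists, they form a quotient of the annular braid group, generated by $t_{c_2}$ and the half twists about $y_2,\dots,y_b$. Only the half twists about $y_2$ and $y_b$ move $N_1$. By symmetry, it suffices to prove $\psi(\sigma N_1)=\psi(N_1)$ for every ring, where $\sigma$ is the half twist about $y_2$.

The annulus $\sigma N_1$ is disjoint from $N_3,\dots,N_b$. The only curves in the complement of $M(N_3),\dots,M(N_b)$ are $\psi(N_1)$ and $\psi(N_2)$, so $\psi(\sigma N_1)$ is one of these. In particular, the slope of $\psi(N)$ depends only on the core of $N$. Curves of equal slope are connected by a sequence of consecutively disjoint nonseparating curves, and two such disjoint curves lie in a ring. So the slope of $\psi(N)$ depends only on the slope of the core.

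This function of slopes is not constant. Indeed, choose the $y_i$ so that $\lambda(y_i)$ is a bridge across $M(N_i)$. The complement of the $y_i$ contains a bridge annulus $N$. The curve $\psi(N)$ misses all the $\lambda(y_i)$, and so crosses $\psi(N_1)$ once.

Every bridge $y$ is disjoint from bridge annuli of all slopes. So $\lambda(y)$ misses curves of two different slopes, and cannot be a nonseparating loop. Now $\lambda(y_2)$ misses $\psi(N_j)$ for all $j\ne2$, and the only arcs that miss a whole ring are nonseparating loops. Hence $\lambda(y_2)$ crosses $\psi(N_2)$. Since $\sigma N_1$ is disjoint from $y_2$, we conclude that $\psi(\sigma N_1)=\psi(N_1)$.

Write $\varphi(c)=\psi(N)$ for any bridge annulus $N$ with core $c$. By Step 1, $\varphi$ is edge preserving on nonseparating curves. If a bridge $y$ misses $c$, we can choose $N$ disjoint from $y$, so $\lambda(y)$ misses $\varphi(c)$.

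\emph{Step 3: separating curves.} Let $d$ be separating, with planar side $D$ of size $k$. The nonseparating curves outside $D$ have all slopes, and their images can be isotoped off $S(D)$. So $S(D)$ contains no nonseparating curve. There are $b-k+1$ disjoint, distinct nonseparating curves outside $D$. Their images and the inner curves of $D$ are $b-1$ disjoint curves, all disjoint and distinct from the frontier of $S(D)$. A pants decomposition has $b$ curves, so this frontier is a single curve $\varphi(d)$. Moreover, $S(D)$ is its planar side and has size $k$.

It follows that $\varphi$ preserves edges between a separating and a nonseparating curve, and edges between separating curves with nested planar sides. There remain curves with disjoint planar sides $D_1,D_2$, of sizes $k_1,k_2$. In that case $b\ge4$.

Given a ring, let $D$ be the planar side of size $3$ around $y_i\cup y_{i+1}$. Then $S(D)$ has size $3$ and misses $\varphi(c_j)$ for $j\ne i,i+1$. So $\varphi(c_i)$ and $\varphi(c_{i+1})$ are consecutive in the image ring. Thus $\varphi$ preserves the cyclic order of a ring, up to reversal. Now choose a ring in which $D_1$ surrounds $y_2,\dots,y_{k_1}$ and $D_2$ surrounds $y_{k_1+2},\dots,y_{k_1+k_2}$. Each $S(D_i)$ misses the images of the ring curves that miss $D_i$. By size, it lies in the run of $k_i$ pairs of pants corresponding to those that meet $D_i$. The two runs have disjoint interiors. Hence $S(D_1)$ and $S(D_2)$ are disjoint, and their frontiers are disjoint and distinct.
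\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
If $g\ge2$, apply Theorem \ref{B} with $R'=R$. The complementary components of $h(R)$ are collars, so $h$ is isotopic to a homeomorphism $H$, and the trace of any arc is a single arc. By (E1), $\lambda=H$ on nonseparating arcs.

If $g\le1$, Propositions \ref{genus0} and \ref{genus1} and Theorem \ref{irmak} give a homeomorphism $H$ with $\Pi(\lambda(u))=\Pi(H(u))$ for every bridge $u$. Suppose that $H^{-1}\lambda(u)$ is not $u$. It is then the loop in $\Pi(u)$ that cuts off an annulus around one of the two boundary components $\delta$ met by $u$. Choose a bridge $u'\ne u$ that misses $u$ and ends on $\delta$. The loop crosses all three arcs of $\Pi(u')$, which is impossible because $\lambda(u)$ misses $\lambda(u')$. So $\lambda=H$ on bridges.

Replace $\lambda$ by $H^{-1}\lambda$. It now fixes every member of a family $\mathcal F$ of arcs that is invariant under homeomorphisms: the nonseparating arcs if $g\ge2$, and the bridges otherwise.

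Let $a$ be a loop, based on $\delta$, such that each frontier curve of $\Pi(a)$ is crossed by an arc of $\mathcal F$ that misses $a$. The arc $\lambda(a)$ misses the images of these arcs under all mapping classes supported outside $\Pi(a)$. Twisting about the frontier shows that $\lambda(a)$ misses the frontier. Applying powers of a pseudo-Anosov map shows that $\lambda(a)$ cannot lie in a component of $R\setminus\Pi(a)$ other than a pair of pants.

If $g=1$, this applies to every nonseparating loop $a$. The complement of $\Pi(a)$ is a sphere with $b+1\ge4$ holes, and $a$ is the only arc of $\Pi(a)$. So $\lambda(a)=a$. In every genus we may therefore take $\mathcal F$ to be the family of all nonseparating arcs. The preceding paragraph then applies to every separating arc $a$, and leaves two cases.

Case (i): $\lambda(a)$ lies in $\Pi(a)$. Then $\lambda(a)=a$, unless $a$ cuts off an annulus. In that event the arcs of $\Pi(a)$ are $a$, $\bar a$, and a loop around $\delta$. The last one crosses an arc of $\mathcal F$ that starts on $\delta$, misses $a$ and leaves $\Pi(a)$. So $\lambda(a)\in\{a,\bar a\}$.

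Case (ii): $\lambda(a)$ lies in a component of $R\setminus\Pi(a)$ that is a pair of pants. The arcs there are $\bar a$ and two loops, each around one of the boundary components met by $\bar a$. Each loop crosses a bridge from $\delta$ to that component which misses $a$. So $\lambda(a)=\bar a$.

Together with Theorem \ref{small}, this completes the proof.
\end{proof}

\begin{thebibliography}{AKP}

\bibitem[AKP]{AKP} J. Aramayona, T. Koberda and H. Parlier, Injective maps between flip graphs, arXiv:1409.7046.

\bibitem[AS]{AS} J. Aramayona and J. Souto, Homomorphisms between mapping class groups, Geom. Topol. 16 (2012), 2285--2341.

\bibitem[BCG]{BCG} E. A. Bering IV, G. Conant and J. Gaster, On the complexity of finite subgraphs of the curve graph, arXiv:1609.02548.

\bibitem[BS]{BS} J. S. Birman and C. Series, Geodesics with bounded intersection number on surfaces are sparsely distributed, Topology 24 (1985).

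\bibitem[D]{D} V. Disarlo, Combinatorial rigidity of arc complexes, arXiv:1505.08080.

\bibitem[FM]{FM} B. Farb and D. Margalit, \emph{A Primer on Mapping Class Groups}, Princeton University Press, 2012.

\bibitem[HV]{HV} A. Hatcher and K. Vogtmann, Tethers and homology stability for surfaces, Algebr. Geom. Topol. 17 (2017).

\bibitem[H]{H} J. Hern\'andez Hern\'andez, Edge-preserving maps of curve graphs, arXiv:1611.08328.

\bibitem[Ir1]{Ir1} E. Irmak, Injective simplicial maps of the arc complex on nonorientable surfaces, arXiv:0803.0498.

\bibitem[Ir2]{Ir2} E. Irmak, Edge preserving maps of the curve graphs in low genus, Topology Proc. 54 (2019); arXiv:1803.08806.

\bibitem[IM]{IM} E. Irmak and J. D. McCarthy, Injective simplicial maps of the arc complex, Turkish J. Math. 34 (2010), 339--354.

\bibitem[Iv]{Iv} N. V. Ivanov, Automorphisms of complexes of curves and of Teichm\"uller spaces, Internat. Math. Res. Notices (1997), no. 14.

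\bibitem[PW]{PW} H. Parlier and A. Weber, Geometric simplicial embeddings of arc-type graphs, arXiv:1902.11279.

\bibitem[P]{P} A. Putman, A note on the connectivity of certain complexes associated to surfaces, Enseign. Math. 54 (2008).

\bibitem[Sha]{Sha} K. J. Shackleton, Combinatorial rigidity in curve complexes and mapping class groups, Pacific J. Math. 230 (2007).

\bibitem[Shi]{Shi} E. Shinkle, Finite rigid sets in arc complexes, arXiv:1909.08762.

\end{thebibliography}

\end{document}
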